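\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\mf}{\mathfrak}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\tr}{\mathrm{tr}}

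\title[The weak Lang--Trotter conjecture in higher genus]{Frobenius traces as norms and the failure of the weak Lang--Trotter conjecture in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We show that the weak Lang--Trotter conjecture does not extend to curves of arbitrary genus. We construct a smooth projective curve over $\Q$ for which there is no congruence obstruction to the equation $a_p=1$, but only finitely many primes $p$ satisfy it. The obstruction lies in a ray class group of a real quadratic field. We also find counterexamples in genus $2$ over a cubic field, and among abelian fourfolds with geometric endomorphism ring $\Z$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be a number field and let $X$ be an abelian variety or a curve over $L$. All curves in this paper are smooth, projective and geometrically connected. For a prime $\mf{q}$ of good reduction, we write $a_{\mf{q}}(X) \in \Z$ for the trace of Frobenius on the Tate module of $X$ or of its Jacobian. Thus for a curve over $\Q$ we have
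\begin{equation*}
    a_p(X) = p+1-\#X(\F_p).
\end{equation*}
The Lang--Trotter problem asks which integers occur as $a_{\mf{q}}(X)$ for infinitely many $\mf{q}$.

There is an evident necessary condition. We say that $A \in \Z$ is \emph{admissible} for $X$ if for every $N \geq 1$ there are infinitely many $\mf{q}$ with $a_{\mf{q}}(X) \equiv A \bmod N$. By the Chebotarev density theorem, this means that for every $N$ some element of $\Gal(\ov{L}/L)$ acts on the $N$-torsion with trace $A$. An integer that is not admissible is said to have a \emph{congruence obstruction}. By the weak Lang--Trotter conjecture for $X$ we mean the following local-global principle.

\begin{conjecture}\label{conj: weakLT}
If $A$ is admissible for $X$, then $a_{\mf{q}}(X)=A$ for infinitely many primes $\mf{q}$.
\end{conjecture}

For elliptic curves over $\Q$, this is the qualitative content of the conjecture of Lang and Trotter \cite{LT76}. In \cite[pp.~420--423]{Kat09}, Katz describes congruence obstructions and considers the extension of that conjecture to curves of any genus (see also the account in \cite[\S1]{CDSS17}). Precise asymptotic conjectures have since been made by Cojocaru, Davis, Silverberg and Stange \cite{CDSS17} when the Galois image is open in $\GSp_{2g}(\widehat{\Z})$, and by Chen, Jones and Serban \cite{CJS20} for products of non-CM elliptic curves. The basic positive result is the theorem of Elkies \cite{Elk87} that an elliptic curve over $\Q$ has $a_p=0$ infinitely often. Traces that fail to occur are studied in \cite{Kat09}, \cite{CJS20} and \cite{JV21}. To our knowledge, every previously known failure is explained by a congruence obstruction.

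We call $A$ a \emph{phantom trace} of $X$ if it is admissible but equals $a_{\mf{q}}(X)$ for only finitely many $\mf{q}$. Our first result is that phantom traces exist.

\begin{theorem}[Theorems \ref{thm: CM} and \ref{thm: mumford}]\label{thm: introAV}
\leavevmode
\begin{enumerate}
    \item Let $B$ be a CM abelian surface over a number field that is not geometrically isogenous to the square of an elliptic curve. Then $B$ has infinitely many phantom traces over some finite extension.
    \item There is an abelian fourfold $B$ over a number field, with $\End(B_{\ov{\Q}})=\Z$, that has infinitely many phantom traces over every finite extension.
\end{enumerate}
\end{theorem}

In both cases the first homology of $B$ is, after extension of scalars, a tensor product of two-dimensional representations indexed by the embeddings of a totally real field $F$. The trace is therefore a norm form of $F$. Admissibility involves only the local solutions of a norm equation, while a Frobenius element supplies a global solution. The class groups of $F$ measure the difference. Part (2) shows that the conjecture cannot be repaired for abelian varieties by excluding extra endomorphisms or by enlarging the base field.

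Theorem \ref{thm: introAV} uses a field extension to confine the primes to one ideal class, so it says nothing about curves over $\Q$. For these we replace the field extension by a cover of curves. The cover preserves the number of points for the primes we wish to keep and has an even number of points for the others. This gives our main result.

\begin{theorem}[Short version of Theorem \ref{thm: curve}]\label{thm: introcurve}
Conjecture \ref{conj: weakLT} is false for curves over $\Q$. There is a curve $C/\Q$ of genus $353$ for which $1$ and $-1$ are phantom traces. So are $q$ and $-q$, for all $q$ in a set of primes of density $1/6$.
\end{theorem}

The same argument gives a counterexample of genus $2$ over a cubic field, and an abelian fourfold over $\Q$ (Corollary \ref{cor: small}). None of these examples contradicts the original conjecture for elliptic curves, or the conjectures of \cite{CDSS17} and \cite{CJS20}.

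Several ingredients have antecedents. For CM by $\Q(\mu_5)$, the relation between the trace and a binary quadratic form is visible in Dickson's equations for quintic Jacobi sums \cite{Dic35}. The fourfolds in Theorem \ref{thm: introAV} are those of Mumford \cite{Mum69}. The use of isogenies of elliptic curves to obtain rational functions that permute $\PP^1(\F_q)$ goes back to Fried \cite{Fri78}; see also \cite{GMS03}. An analogous failure of a local-global conjecture, for Apollonian packings, was found by Haag, Kertzer, Rickards and Stange \cite{HKRS24}.

The paper has two parts. In \S\ref{s: norms} we express Frobenius traces as norms and prove Theorem \ref{thm: introAV}. In \S\ref{s: curve} we specialize to the quartic CM field of conductor $37$ and construct $C$. The only results of \S\ref{s: norms} needed there are Lemmas \ref{lem: trace}, \ref{lem: local} and \ref{lem: primes}.

\section{Frobenius Traces as Norms}\label{s: norms}

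In this section we prove Theorem \ref{thm: introAV}. We treat CM surfaces first, since for them the norm form can be read off from the reflex norm.

\subsection{The trace of the reflex norm}

\begin{setup}\label{setup: CM}
We fix the following objects:
\begin{itemize}
    \item an abelian surface $B$ over a number field $L_0$ such that $E=\End(B_{\ov{\Q}}) \otimes \Q$ is a quartic CM field or a product of two distinct imaginary quadratic fields,
    \item the reflex field $K$, which is a quartic CM field, and its real quadratic subfield $F$,
    \item the reflex norm $r: K^{\times} \to E^{\times}$.
\end{itemize}
These are exactly the surfaces in Theorem \ref{thm: introAV}(1). For $\xi \in K$ we put
\begin{equation}\label{eqn: T}
    T(\xi) = \Nm_{F/\Q}(\xi + \ov{\xi}).
\end{equation}
This is an integral quadratic form on $\OO_K$. We also write $T$ for its extensions to $\OO_K \otimes \Z_{\ell}$ and to $\widehat{\OO}_K = \prod_{\ell} \OO_K \otimes \Z_{\ell}$.
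\end{setup}

\begin{lemma}\label{lem: trace}
For $\xi \in K^{\times}$ we have $\tr_{E/\Q}(r(\xi)) = T(\xi)$.
\end{lemma}
\begin{proof}
Let $\xi_1, \ov{\xi_1}, \xi_2, \ov{\xi_2}$ be the images of $\xi$ under the complex embeddings of $K$. The image of $r(\xi)$ under a homomorphism $E \to \mathbb{C}$ is the product of the images of $\xi$ over a CM type of $K$. We claim that all four CM types of $K$ occur in this way. If $E$ is a field, then $B$ is geometrically simple, so $E$ is the reflex field of the reflex type. Hence that type has four Galois conjugates. If $E=K_1 \times K_2$, then $K=K_1K_2$ and $r=(\Nm_{K/K_1}, \Nm_{K/K_2})$, and the claim is clear. The trace is therefore
\begin{equation*}
    \xi_1\xi_2 + \xi_1\ov{\xi_2} + \ov{\xi_1}\xi_2 + \ov{\xi_1}\,\ov{\xi_2} = (\xi_1+\ov{\xi_1})(\xi_2+\ov{\xi_2}) = T(\xi). \qedhere
\end{equation*}
\end{proof}

We recall the Shimura--Taniyama formula (\cite[\S13]{Shi98}, \cite[\S7]{ST68}). Let $L \supset L_0K$ be a number field over which all endomorphisms of $B$ are defined, and let $\mf{q}$ be a prime of $L$ of good reduction. Then the Frobenius endomorphism is an element $\pi_{\mf{q}} \in \OO_E$ that generates the ideal $r(\Nm_{L/K}\mf{q})$, and $a_{\mf{q}}(B_L)=\tr_{E/\Q}(\pi_{\mf{q}})$.

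\begin{lemma}\label{lem: frob}
Suppose in addition that $B[3] \subset B(L)$, and that $\Nm_{L/K}\mf{q}$ has a generator $\xi \equiv 1 \bmod 3$. Then $a_{\mf{q}}(B_L)=T(\xi)$.
\end{lemma}
\begin{proof}
The elements $\pi_{\mf{q}}$ and $r(\xi)$ generate the same ideal, and all their complex absolute values equal $\Nm_{K/\Q}(\xi)^{1/2}$. Their quotient is thus a root of unity. Both elements are congruent to $1$ modulo $3\OO_E$, so the quotient is $1$. Now apply Lemma \ref{lem: trace}.
\end{proof}

\subsection{Local solutions}

To show that $A$ is admissible, we solve $T(\widehat{\xi})=A$ with $\widehat{\xi} \in \widehat{\OO}^{\times}_K$ and approximate $\widehat{\xi}$ by prime elements. The next two lemmas serve this purpose.

\begin{lemma}\label{lem: local}
Let $\ell$ be an odd prime and let $t \in \OO_F \otimes \Z_{\ell}$. If $t$ is a unit or $\ell$ is unramified in $K$, then $t=\xi+\ov{\xi}$ for some $\xi \in (\OO_K \otimes \Z_{\ell})^{\times}$.
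\end{lemma}
\begin{proof}
We work at one place $v \mid \ell$ of $F$ at a time. If $t$ is a unit at $v$, we take $\xi=t/2$. Otherwise $v$ is odd and unramified in $K$, so $\OO_K \otimes_{\OO_F} \OO_{F_v}$ has a unit $\delta$ with $\ov{\delta}=-\delta$. We then take $\xi=t/2+\delta$.
\end{proof}

We write $K(N)$ for the ray class field of $K$ of modulus $N$.

\begin{lemma}\label{lem: primes}
Let $L/K$ be a finite Galois extension whose maximal abelian subextension lies in $K(M)$. Let $\widehat{\xi} \in \widehat{\OO}^{\times}_K$ satisfy $\widehat{\xi} \equiv 1 \bmod M$. Then for every $N$ there are infinitely many degree one primes of $K$ that split completely in $L$ and have a generator $\xi \equiv \widehat{\xi} \bmod N$.
\end{lemma}
\begin{proof}
We may assume $M \mid N$. Choose a nonzero $\xi_0 \in \OO_K$ congruent to $\widehat{\xi}$ modulo $N$. The Artin symbol of $(\xi_0)$ in $\Gal(K(N)/K)$ is trivial on $K(M)$, and hence on $L \cap K(N)$. So it extends to an element of $\Gal(LK(N)/K)$ that is trivial on $L$. By the Chebotarev density theorem, this element is a Frobenius for infinitely many degree one primes. These primes lie in the ray class of $(\xi_0)$, and so have generators of the required form.
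\end{proof}

\subsection{Phantom traces: CM case}

\begin{theorem}\label{thm: CM}
In Setup \ref{setup: CM}, there is a finite extension $L/L_0$ such that $B_L$ has infinitely many phantom traces.
\end{theorem}
\begin{proof}
We first construct $L$. Let $L_1/K$ be a finite Galois extension that contains $L_0$ and $K(3)$, and over which the endomorphisms and the $3$-torsion points of $B$ are defined. Choose a multiple $M$ of $6$ such that the maximal abelian subextension of $L_1/K$ lies in $K(M)$. Choose a prime $m \nmid M$ that splits completely in the number field
\begin{equation*}
    F\left(\sqrt{u} : u \in \OO_F[1/2]^{\times}\right).
\end{equation*}
Let $H$ be the group of squares in $(\OO_F/m)^{\times}$, viewed as a subgroup of $(\OO_K/m)^{\times}$. By the choice of $m$, every unit of $\OO_F[1/2]$ reduces into $H$. Let $K'/K$ be the class field of the group of principal ideals $(\xi)$ with
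\begin{equation}\label{eqn: H}
    \xi \equiv 1 \bmod 3, \qquad (\xi \bmod m) \in H.
\end{equation}
We put $L=L_1K'$.

Let $\mf{q} \nmid 3m$ be a prime of $L$ of good reduction. Then $\Nm_{L/K}\mf{q}$ has trivial Artin symbol in $K'$, so it has a generator $\xi$ satisfying \eqref{eqn: H}. We have $\xi+\ov{\xi} \equiv 2\xi \bmod m$, and Lemma \ref{lem: frob} gives
\begin{equation}\label{eqn: constraint}
    a_{\mf{q}}(B_L)=\Nm_{F/\Q}(t) \text{ for some } t \in \OO_F \text{ with } (t \bmod m) \in H.
\end{equation}

Now let $s \in \OO_F$ generate a degree one prime lying over a rational prime that is unramified in $K$. We require that $s \equiv 1 \bmod M$, and that $s$ is a non-square unit modulo each of the two primes over $m$. There are infinitely many such primes $(s)$. We claim that $A=4\Nm_{F/\Q}(s)$ is a phantom trace.

Any $t \in \OO_F$ of norm $A$ is the product of $s$ or its conjugate with an element of $\OO_F$ of norm $4$. Such an element is a unit of $\OO_F[1/2]$, so $(t \bmod m) \notin H$. By \eqref{eqn: constraint}, we can have $a_{\mf{q}}(B_L)=A$ only if $\mf{q} \mid 3m$.

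It remains to show that $A$ is admissible. We define units $\xi_{\ell} \in \OO_K \otimes \Z_{\ell}$ with $T(\xi_{\ell})=A$ as follows.
\begin{itemize}
    \item If $\ell \nmid m\Nm_{F/\Q}(s)$, we take $\xi_{\ell}=s$.
    \item If $\ell=|\Nm_{F/\Q}(s)|$, we apply Lemma \ref{lem: local} to $t=2s$.
    \item If $\ell=m$, we take $\xi_m=(1, \Nm_{F/\Q}(s))$ in $\Z_m \times \Z_m = \OO_F \otimes \Z_m$. This reduces into $H$, because $\Nm_{F/\Q}(s)$ is a product of two non-squares modulo $m$.
\end{itemize}
We apply Lemma \ref{lem: primes} to $L_1$, to $\widehat{\xi}=(\xi_{\ell})_{\ell}$, and to any multiple $N$ of $Mm$. The resulting prime elements $\xi$ satisfy \eqref{eqn: H}, so the primes $(\xi)$ split completely in $L$. By Lemma \ref{lem: frob}, a prime of $L$ over $(\xi)$ has trace $T(\xi) \equiv A \bmod N$.
\end{proof}

\subsection{Phantom traces: trivial endomorphism ring}

We now replace the two tensor factors of Lemma \ref{lem: trace} by three. In this subsection only, $F$ is a cubic field.

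\begin{setup}\label{setup: mumford}
Let $F$ be the cyclic cubic field of prime conductor $1063$. It is generated by a root of $x^3-31x^2-34x-1$ and has class number $13$ (\cite{Sha74}). This polynomial is irreducible modulo $2$, so $2$ is inert in $F$.

Let $D$ be a quaternion algebra over $F$ that is ramified at two real places and nowhere else. Its corestriction to $\Q$ is split. We therefore get a homomorphism $\nu: D^{\times} \to \GL_8$ of algebraic groups over $\Q$. Over $\ov{\Q}$ it is the tensor product of the three standard representations of $\GL_2^3$. Let $G$ be its image.

Mumford \cite[\S4]{Mum69} constructs a family of abelian fourfolds with generic Mumford--Tate group $G$. By specialization (\cite{Noo95}), it has a fiber $B$ over a number field $L_0$ that has Mumford--Tate group $G$ and satisfies the Mumford--Tate conjecture. The conjecture holds for all $\ell$ once it holds for one (\cite[Theorem 4.3]{LP95}). Since $G$ acts absolutely irreducibly, $\End(B_{\ov{\Q}})=\Z$. We enlarge $L_0$ so that it contains the Hilbert class field $F(1)$ of $F$, and so that every $\ell$-adic representation $\rho_{\ell}$ of $B$ takes values in $G(\Q_{\ell})$.
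\end{setup}

\begin{proposition}\label{prop: mumford}
Let $L/L_0$ be finite and let $\mf{q}$ be a prime of good reduction with residue characteristic $p$. If $A=a_{\mf{q}}(B_L)$ is not divisible by $p$, then $\OO_F$ has a principal ideal of norm $A^2$.
\end{proposition}
\begin{proof}
Let $q=p^n$ be the norm of $\mf{q}$, and let $g=\rho_{\ell}(\Frob_{\mf{q}})$ for some $\ell \neq p$. Over $\ov{\Q}_{\ell}$ we can write $g=g_1 \otimes g_2 \otimes g_3$. The product $\prod_i \det(g_i)$ is the symplectic multiplier of $g$, which is $q$. Let $w_i$ be the ratio of the two eigenvalues of $g_i$, and put
\begin{equation*}
    \tau_i = \frac{\tr(g_i)^2}{\det(g_i)} = 2+w_i+w^{-1}_i, \qquad P(x)=\prod_{i=1}^3(x-\tau_i).
\end{equation*}
The $\tau_i$ depend only on the image of $g$ in $G_{\mathrm{ad}}(\Q_{\ell})=(D \otimes \Q_{\ell})^{\times}/(F \otimes \Q_{\ell})^{\times}$. Hence $P$ is the characteristic polynomial of an element of $F \otimes \Q_{\ell}$.

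We first show that $P$ is the characteristic polynomial of an element of $F$. We have $\tr(g_i^2)=\det(g_i)(\tau_i-2)$ and $\tr(g_i^3)=\tr(g_i)\det(g_i)(\tau_i-3)$. It follows that
\begin{equation*}
    P(0)=-\frac{A^2}{q}, \qquad P(2)=-\frac{\tr(g^2)}{q}, \qquad P(3)=-\frac{\tr(g^3)}{qA}.
\end{equation*}
These values are rational and independent of $\ell$, so the same is true of the monic cubic $P$. Now $P$ splits over $\Q_{\ell}$ for every $\ell \neq p$ that splits in $F$. By the Chebotarev density theorem, its roots lie in $F$. If $P$ is irreducible over $\Q$, we are done. Otherwise it has a rational root $\tau$, and taking $\ell$ inert in $F$ shows that $P=(x-\tau)^3$. In both cases the $\tau_i$ are the conjugates of an element $\tau \in F$ of norm $A^2/q$.

We next factor $\tau$. Each $w_i$ is a ratio of two eigenvalues of $g$, so it is an algebraic number that is a unit away from $p$. Thus $\tau \in \OO_F[1/p]$, and the prime-to-$p$ part of $(\tau)$ is an integral ideal $\mf{c}$ of norm $A^2$.

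Let $v$ be a valuation of $\ov{\Q}$ with $v(p)=1$. The squares of the eigenvalues of $g$ are the eight numbers $qw_1^{\pm1}w_2^{\pm1}w_3^{\pm1}$. They are algebraic integers, so $\sum_i |v(w_i)| \leq n$. On the other hand,
\begin{equation*}
    v(\tau_i) \geq -|v(w_i)|, \qquad \sum_i v(\tau_i)=v(A^2/q)=-n.
\end{equation*}
Hence $v(\tau_i)=-|v(w_i)|$ for each $i$. For an eigenvalue $\lambda$ of $g$, the number $v(\lambda)/n$ is a Newton slope of an abelian fourfold. Its denominator is at most $8$ and so divides $840$. We conclude that $n$ divides $840\,\mathrm{ord}_{\mf{p}}(\tau)$ for every prime $\mf{p} \mid p$ of $F$.

Finally, $F(1)$ is Galois over $\Q$ and contained in $L$. So all its primes over $p$ have residue degree dividing $n$, and $\mf{p}^n$ is principal for every $\mf{p} \mid p$. It follows that $\mf{c}^{840}$ is principal. Since $13 \nmid 840$, the ideal $\mf{c}$ is principal.
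\end{proof}

For admissibility we use two results on Galois images. We write $\Gamma_L=\Gal(\ov{\Q}/L)$.
\begin{itemize}
    \item For every finite $L/L_0$ there is a finite $L'/L$ such that the image of $\Gamma_{L'}$ under $\prod_{\ell}\rho_{\ell}$ equals $\prod_{\ell}\rho_{\ell}(\Gamma_{L'})$. This is a theorem of Serre \cite{Ser13}.
    \item Since $B$ satisfies the Mumford--Tate conjecture, $\rho_{\ell}(\Gamma_{L'})$ is open in $G(\Q_{\ell})$ for all $\ell$. For almost all $\ell$ it contains the commutator subgroup of the stabilizer $G(\Z_{\ell})$ of the Tate module. See \cite[Theorem A]{CM20}, which builds on \cite{Win02}.
\end{itemize}

\begin{theorem}\label{thm: mumford}
In Setup \ref{setup: mumford}, the fourfold $B_L$ has infinitely many phantom traces for every finite extension $L/L_0$.
\end{theorem}
\begin{proof}
Choose $L'$ as above. For almost all $\ell$, the norm one group of a maximal order of $D$ at $\ell$ is the perfect group $\SL_2(\OO_F \otimes \Z_{\ell})$, and $\nu$ maps it into $G(\Z_{\ell})$. Hence there is a multiple $M$ of $2 \cdot 1063$ with the following properties. For $\ell \nmid M$, the group $\rho_{\ell}(\Gamma_{L'})$ contains $\nu(\SL_2(\OO_F \otimes \Z_{\ell}))$. For $\ell \mid M$, it contains the scalars in $1+M\Z_{\ell}$.

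The field $F(1)$ is not abelian over $\Q$. Indeed, it is ramified only at $1063$, so it would otherwise be totally ramified there. Thus $F(1) \not\subset F(\mu_M)$. By the Chebotarev density theorem, there are infinitely many primes $a \equiv 1 \bmod M$ that split in $F$ as a product $\mf{a}_1\mf{a}_2\mf{a}_3$ of non-principal primes. We claim that $A=8a$ is a phantom trace for each such $a$.

Since $2$ is inert in $F$, every ideal of norm $A^2$ has the form $4\mf{a}_i\mf{a}_j$. Its class is $[\mf{a}_i]^2$ if $i=j$, and is the inverse of the class of the third prime if $i \neq j$. So it is not principal. By Proposition \ref{prop: mumford}, we can have $a_{\mf{q}}(B_L)=A$ only if $\mf{q} \mid A$.

For $\ell \mid M$, the scalar $a$ lies in $\rho_{\ell}(\Gamma_{L'})$ and has trace $A$. For $\ell \nmid M$, we have $A=\Nm_{F/\Q}(t)$ for some $t \in \OO_F \otimes \Z_{\ell}$. This is because $\ell$ is unramified in $F$, and either $A$ is a unit at $\ell$ or $\ell=a$ splits. If $d \in \SL_2(\OO_F \otimes \Z_{\ell})$ has trace $t$, then $\nu(d)$ has trace $A$. By the choice of $L'$, a single element of $\Gamma_{L'} \subset \Gamma_L$ has trace $A$ under every $\rho_{\ell}$. Hence $A$ is admissible.
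\end{proof}

\section{Constructing a Curve over \texorpdfstring{$\Q$}{Q}}\label{s: curve}

In this section we prove Theorem \ref{thm: introcurve}. We use an instance of Setup \ref{setup: CM} in which the obstruction is already visible modulo $2$.

Let $K$ be the quartic subfield of $\Q(\mu_{37})$. It is a cyclic CM field of class number $1$ (\cite{Set80}), and its only roots of unity are $\pm1$. The prime $2$ is inert in $K$, since it is not a square modulo $37$. The prime $7$ splits completely, since $7 \equiv 3^4 \bmod 37$. The real subfield $F=\Q(\sqrt{37})$ has class number $1$ and fundamental unit $6+\sqrt{37}$, of norm $-1$. We also use the cubic field
\begin{equation*}
    k=\Q(\alpha), \qquad \alpha^3-\alpha^2-3\alpha+1=0.
\end{equation*}
This polynomial has discriminant $2^2 \cdot 37$, so its splitting field is the $S_3$-extension $kF$.

\subsection{A reciprocity law}

\begin{lemma}\label{lem: cubic}
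Let $q$ be an odd prime and let $\beta \in \OO_F$ be a prime element dividing $q$. Then $q$ is inert in $k$ if and only if $\beta \not\equiv 1 \bmod 2$.
\end{lemma}
\begin{proof}
Every unit of $\OO_F$ is congruent to $1$ modulo $2$. So the ray class group of $F$ of modulus $2$ is $(\OO_F/2)^{\times}=\F_4^{\times}$. The cyclic cubic extension $kF/F$ is unramified outside $2$, because $37$ divides the discriminant only once, and it is at most tamely ramified at $2$. It is therefore the ray class field of modulus $2$. Hence $(\beta)$ is inert in $kF$ exactly when $\beta \not\equiv 1 \bmod 2$. For $q \neq 37$, the prime $(\beta)$ is inert in $kF$ exactly when $\Frob_q$ has order $3$ in $S_3$, that is, when $q$ is inert in $k$. The prime $37$ ramifies in $k$, and $\sqrt{37} \equiv 1 \bmod 2$.
\end{proof}

The following proposition is the source of the obstruction.

\begin{proposition}\label{prop: reciprocity}
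Let $\xi \in \OO_K$ satisfy $\xi\ov{\xi} \equiv 1 \bmod 2$. If $T(\xi)$ is odd, then it is divisible by a prime that is inert in $k$.
\end{proposition}
\begin{proof}
Suppose not, and put $t=\xi+\ov{\xi}$. By Lemma \ref{lem: cubic}, every prime element dividing $t$ is congruent to $1$ modulo $2$. The same is true of every unit, so $t \equiv 1 \bmod 2$. The relation $\xi^2-t\xi+\xi\ov{\xi}=0$ then shows that the image of $\xi$ in $\OO_K/2=\F_{16}$ is a root of $z^2+z+1$. It therefore lies in $\F_4=\OO_F/2$. But then $\ov{\xi} \equiv \xi$, and so $t \equiv 0 \bmod 2$, a contradiction.
\end{proof}

\subsection{A curve of genus two}

By the work of van Wamelen (\cite{vW99a}, \cite{vW99b}), there is a curve $X/\Q$ of genus $2$ whose Jacobian $J$ satisfies $\End(J_{\ov{\Q}}) \otimes \Q \cong K$. We will not need its equation. Since $K$ is cyclic, it is also the reflex field. We write $a_{p^n}(X)$ for the trace of Frobenius of the reduction of $X$ over $\F_{p^n}$.

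\begin{lemma}\label{lem: X}
After replacing $X$ by its quadratic twist by $\Q(\sqrt{-7})$ if necessary, there are an integer $f$ and a character $\epsilon: (\OO_K/f)^{\times} \to \{\pm1\}$ with the following properties. The integer $f$ is divisible by $2$, $7$, $37$ and all primes of bad reduction, and for $p \nmid f$ and $n \geq 1$ we have:
\begin{enumerate}
    \item If $\Frob_p^n$ is nontrivial in $\Gal(K/\Q)$, then $a_{p^n}(X)=0$.
    \item If $p$ splits completely in $K$ and $\xi$ generates a prime over $p$, then $a_{p^n}(X)=\epsilon(\xi)^nT(\xi^n)$.
    \item The component of $\epsilon$ at $7$ is $\xi \mapsto \left(\frac{\Nm_{K/\Q}(\xi)}{7}\right)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The field of definition of the endomorphisms of $J$ is the reflex field $K$ (\cite[\S8.5]{Shi98}). So $\Gal(K/\Q)$ acts faithfully on the field $E=\End(J_{\ov{\Q}}) \otimes \Q$. A nontrivial automorphism of $E$ fixes none of its embeddings. In case (1), it follows that $\Frob_p^n$ permutes the four eigenlines of $E$ in $T_{\ell}J \otimes \ov{\Q}_{\ell}$ without fixing any. Its trace is then $0$.

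By the main theorem of complex multiplication (\cite[\S7]{ST68}), for suitable $f$ the map $\mf{p} \mapsto \pi_{\mf{p}}$ extends to a homomorphism $\psi$ from the fractional ideals of $K$ prime to $f$ to $E^{\times}$, with $\psi((\xi))=r(\xi)$ whenever $\xi \equiv 1 \bmod f$. Hence $\epsilon(\xi)=\psi((\xi))/r(\xi)$ is a character of $(\OO_K/f)^{\times}$. Its values are roots of unity in $E$, so they are $\pm1$. Now (2) follows from Lemma \ref{lem: trace}.

We claim that $\epsilon$ is invariant under $\Gal(K/\Q)$. By Lemma \ref{lem: primes}, with $L=K$ and $M=1$, every class in $(\OO_K/f)^{\times}$ contains an element $\xi$ as in (2). We have $T(\xi) \neq 0$, because $\xi$ and $\ov{\xi}$ generate different primes. Since $T$ is Galois invariant, the claim follows by applying (2) to the conjugates of $\xi$.

The Galois group permutes the four primes over $7$ transitively. So the component of $\epsilon$ at $7$ is either trivial or as in (3). Twisting by $\Q(\sqrt{-7})$ multiplies the Frobenius at $p$ by $\left(\frac{p}{7}\right)$, and thus interchanges the two cases.
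\end{proof}

We fix $X$, $f$ and $\epsilon$ as in the lemma. We now show that congruences on the trace do not detect Proposition \ref{prop: reciprocity}. The condition modulo $7$ below will be needed for the cover.

\begin{proposition}\label{prop: admissible}
Let $A$ be an integer prime to $74$ that is the norm of an element $t \in \OO_F$, and let $N \geq 1$. Then there are infinitely many primes $p$ that split completely in $k$ and satisfy
\begin{equation*}
    p \not\equiv \pm1 \bmod 7, \qquad a_p(X) \equiv A \bmod N.
\end{equation*}
\end{proposition}
\begin{proof}
We construct units $\xi_{\ell} \in \OO_K \otimes \Z_{\ell}$ with $T(\xi_{\ell})=A$. For $\ell \neq 2,7$ we apply Lemma \ref{lem: local} to $t$. This is possible because $t$ is a unit at $37$, the only prime that ramifies in $K$.

Let $\ell=2$. The ring $\OO_K \otimes \Z_2$ is unramified of degree $4$ over $\Z_2$. It contains a primitive fifth root of unity $\zeta$, and $\ov{\zeta}=\zeta^{-1}$. We have
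\begin{equation*}
    T(\zeta)=(\zeta+\zeta^4)(\zeta^2+\zeta^3)=-1.
\end{equation*}
Choose a unit $s \in \OO_F \otimes \Z_2$ of norm $-A$. The cube roots of unity in this ring have norm $1$, so we can arrange that $s \equiv 1 \bmod 2$. Then $\xi_2=s\zeta$ satisfies $T(\xi_2)=A$ and $\xi_2\ov{\xi_2} \equiv 1 \bmod 2$.

Let $\ell=7$. We identify $\OO_K \otimes \Z_7$ with $\Z_7^4$ in such a way that
\begin{equation*}
    T(u_1,v_1,u_2,v_2)=(u_1+v_1)(u_2+v_2).
\end{equation*}
For $u=2,3,4$, the number $u(1-u)$ is congruent to $5,1,2$ modulo $7$. If $7 \nmid A$, we consider the units $(u, 1-u, Aw, A(1-w))$ with $u,w \in \{2,3,4\}$. Their norms modulo $7$ form the set $A^2 \cdot \{1,2,3,4,5\}$. If $7 \mid A$, we consider the units $(u, 1-u, w, A-w)$ with $u \in \{2,3,4\}$ and $w \in \Z_7^{\times}$. Their norms are congruent to $-w^2u(1-u)$, and so take every nonzero value modulo $7$.

In both cases these units have $T=A$, and their norms include two distinct squares and two distinct non-squares modulo $7$. We can therefore choose $\xi_7$ with $\Nm_{K/\Q}(\xi_7) \not\equiv \pm1 \bmod 7$ and with prescribed Legendre symbol of its norm. By Lemma \ref{lem: X}(3), we can make this choice so that $\widehat{\xi}=(\xi_{\ell})_{\ell}$ satisfies $\epsilon(\widehat{\xi})=1$.

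By Lemma \ref{lem: primes}, there are infinitely many primes $p=\Nm_{K/\Q}(\xi)$ with $\xi \equiv \widehat{\xi} \bmod Nf$. Such a prime splits completely in $K$, and $p \not\equiv \pm1 \bmod 7$. By Lemma \ref{lem: X}(2), we have $a_p(X)=T(\xi) \equiv A \bmod N$. The prime element $\xi\ov{\xi}$ of $\OO_F$ is congruent to $1$ modulo $2$, so $p$ is not inert in $k$ by Lemma \ref{lem: cubic}. Since $p$ splits in $F$, it splits completely in $k$.
\end{proof}

\subsection{Construction of the cover}

It remains to remove the primes that are inert in $k$, without leaving $\Q$. We put
\begin{equation*}
    h(u)=u^3+u^2-2u-1, \qquad \varphi(u)=\frac{u^4+4u^2+8u+8}{4h(u)}.
\end{equation*}
The roots $e_1,e_2,e_3$ of $h$ generate the cubic subfield of $\Q(\mu_7)$. The map $\varphi: \PP^1 \to \PP^1$ is induced by multiplication by $2$ on the elliptic curve $v^2=h(u)$. Let $V$ be the $2$-torsion subgroup of this curve, which acts on $\PP^1$ through translation. Over any field of characteristic different from $2$ and $7$, the map $\varphi$ is the quotient by $V$. It is branched exactly over the $e_j$, and each of these has two preimages, both with ramification index $2$.

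\begin{definition}\label{def: C}
Let $x: X \to \PP^1$ be a hyperelliptic map over $\Q$. We define
\begin{equation*}
    C=\left\{(P,u) \in X \times \Res_{k/\Q}\PP^1_k : \varphi(u)=x(P)+\alpha\right\}.
\end{equation*}
Here translation by $\alpha$ is regarded as an automorphism of $\PP^1_k$.
\end{definition}

We can now state the main theorem in full.

\begin{theorem}\label{thm: curve}
The scheme $C$ is a smooth, projective, geometrically connected curve over $\Q$ of genus $353$. It has the following properties.
\begin{enumerate}
    \item An integer prime to $74$ is admissible for $C$ if and only if it is the norm of an element of $\OO_F$.
    \item There is a finite set $S$ of primes such that if $p \notin S$ and $a_p(C)$ is odd, then $a_p(C)$ is divisible by a prime that is inert in $k$.
\end{enumerate}
In particular, $\pm1$ are phantom traces of $C$, and so are $\pm q$ for every prime $q$ that splits completely in $k$.
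\end{theorem}

The proof uses three lemmas. The first concerns the geometry of $C$ and the other two count its points.

\begin{lemma}\label{lem: geometry}
The scheme $C$ is a smooth, projective, geometrically connected curve of genus $353$.
\end{lemma}
\begin{proof}
Let $\alpha_1,\alpha_2,\alpha_3$ be the conjugates of $\alpha$. Over $\ov{\Q}$, the scheme $C$ is the fiber product over $\PP^1$ of the map $x$ and the three maps $\varphi-\alpha_i$. The branch points of the latter maps are the numbers $e_j-\alpha_i$.

The fields $kF$ and $\Q(e_1)$ are linearly disjoint, since $S_3$ has no quotient of order $3$. If $e_j-\alpha_i=e_{j'}-\alpha_{i'}$, then $\alpha_i-\alpha_{i'}$ is therefore rational. It has trace zero, so $i=i'$ and $j=j'$. Hence the nine numbers $e_j-\alpha_i$ are distinct, and they form a single Galois orbit. None of them is a branch point of $x$, since those have degree at most $6$ over $\Q$.

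The four covers thus have pairwise disjoint branch loci, which implies that $C$ is smooth. Moreover $C_{\ov{\Q}} \to \PP^1$ is Galois with group $\Z/2 \times V^3$, and each of the four factors is generated by inertia subgroups. The stabilizer of a connected component contains all inertia subgroups, so $C_{\ov{\Q}}$ is connected. Finally, $C \to X$ has degree $64$. It is branched over $18$ points, each with $32$ preimages of ramification index $2$. The Riemann--Hurwitz formula gives $2g-2=64 \cdot 2+18 \cdot 32=704$.
\end{proof}

\begin{lemma}\label{lem: fibers}
Let $\F_q$ be a finite field of characteristic different from $2$ and $7$. If $q \not\equiv \pm1 \bmod 7$, then $\varphi: \PP^1(\F_q) \to \PP^1(\F_q)$ is a bijection. Otherwise every fiber of this map has even cardinality.
\end{lemma}
\begin{proof}
In the first case $h$ is irreducible over $\F_q$. So no branch point is rational, and $\Frob_q-1$ is an automorphism of $V(\ov{\F}_q)$. The geometric fiber over a rational point is then a torsor under $V(\ov{\F}_q)$, and $\Frob_q$ has exactly one fixed point on it.

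In the second case $h$ splits, so the elements of $V$ act by automorphisms defined over $\F_q$. Each geometric fiber is a single orbit of size $2$ or $4$. Either all or none of its points are rational.
\end{proof}

Let $S$ be a finite set of primes containing the divisors of $f$. We take it so large that Definition \ref{def: C}, with $\OO_k$ in place of $k$, gives a smooth proper model of $C$ outside $S$.

\begin{lemma}\label{lem: count}
Let $p \notin S$. If $p \not\equiv \pm1 \bmod 7$ and $p$ is not inert in $k$, then $a_p(C)=a_p(X)$. In all other cases $a_p(C)$ is even.
\end{lemma}
\begin{proof}
By the definition of restriction of scalars,
\begin{equation*}
    \#C(\F_p)=\sum_{P \in X(\F_p)} \ \prod_{\mf{q} \mid p} \#\left\{u \in \PP^1(\OO_k/\mf{q}) : \varphi(u)=x(P)+\alpha\right\}.
\end{equation*}
The group $(\Z/7)^{\times}/\{\pm1\}$ has order $3$. Under the first hypothesis, each $\OO_k/\mf{q}$ has $p$ or $p^2$ elements, and neither number is congruent to $\pm1$ modulo $7$. By Lemma \ref{lem: fibers}, every factor in the product equals $1$.

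Otherwise $p \equiv \pm1 \bmod 7$ or $\#(\OO_k/\mf{q})=p^3$. In both cases $\#(\OO_k/\mf{q}) \equiv \pm1 \bmod 7$, so every factor is even. Hence $\#C(\F_p)$ is even. Since $p$ is odd, $a_p(C)$ is even as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: curve}]
The first assertion is Lemma \ref{lem: geometry}.

We prove (2) next. Suppose that $p \notin S$ and $a_p(C)$ is odd. By Lemma \ref{lem: count}, the prime $p$ is not inert in $k$ and $a_p(X)=a_p(C) \neq 0$. By Lemma \ref{lem: X}, it follows that $p$ splits completely in $K$, and that
\begin{equation}\label{eqn: odd}
    a_p(C)=\pm T(\xi)
\end{equation}
for a generator $\xi$ of a prime over $p$. Lemma \ref{lem: cubic} gives $\xi\ov{\xi} \equiv 1 \bmod 2$. Then (2) follows from Proposition \ref{prop: reciprocity}.

Now let $A$ be prime to $74$. If $A$ is a norm from $\OO_F$, then it is admissible by Proposition \ref{prop: admissible} and Lemma \ref{lem: count}. Conversely, suppose $A$ is admissible, and choose $p \notin S$ with $a_p(C) \equiv A \bmod 2A^2$. Then $a_p(C)$ is odd and has the same valuation as $A$ at each prime dividing $A$. By \eqref{eqn: odd}, every prime that is inert in $F$ divides $A$ to an even power. Since $F$ has class number $1$ and a unit of norm $-1$, the integer $A$ is a norm from $\OO_F$. This proves (1).

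Finally, a prime $q$ that splits completely in $k$ is prime to $74$ and splits in $F$. So $\pm1$ and $\pm q$ are admissible by (1). By (2), they can equal $a_p(C)$ only for $p \in S$.
\end{proof}

The primes that split completely in $k$ have density $1/6$, so this proves Theorem \ref{thm: introcurve}. If we allow a cubic base field, or an abelian variety in place of a curve, then the cover is unnecessary and the examples are much smaller.

\begin{corollary}\label{cor: small}
\leavevmode
\begin{enumerate}
    \item The integers $\pm1$ are phantom traces of the genus $2$ curve $X_k$.
    \item Let $B$ be the identity component of the kernel of the trace map $\Res_{k/\Q}J_k \to J$. Then $B$ is an abelian fourfold over $\Q$, and $\pm2$ are phantom traces of $B$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), admissibility follows from Proposition \ref{prop: admissible}. Let $\mf{q}$ be a prime of $k$ of degree $n$ over $p \nmid f$, and suppose that $a_{p^n}(X)=\pm1$. By Lemma \ref{lem: X}(1), the element $\Frob_p^n$ is trivial in $\Gal(K/\Q)$. If $n=2$, then $p$ is inert in $F$, so $\Frob_p$ has order $4$, which is impossible. Thus $n$ is $1$ or $3$ and $p$ splits completely in $K$. We then have $a_{p^n}(X)=\pm T(\xi^n)$ by Lemma \ref{lem: X}(2). Moreover $(\xi\ov{\xi})^n \equiv 1 \bmod 2$. This follows from Lemma \ref{lem: cubic} if $n=1$, and from $\#\F_4^{\times}=3$ if $n=3$. We have reached a contradiction with Proposition \ref{prop: reciprocity}.

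For (2), let $p \nmid f$ and let $n_p \in \{0,1,3\}$ be the number of degree one primes of $k$ over $p$. Then $a_p(B)=(n_p-1)a_p(X)$, so $\pm2$ are admissible by Proposition \ref{prop: admissible}. Suppose that $a_p(B)=\pm2$. If $n_p=3$, then $a_p(X)=\pm1$, which we have just excluded. If $n_p=0$, then $a_p(X)=\pm2$. This contradicts Lemma \ref{lem: X}, because $2$ is inert in $F$ and so $\pm2$ are not norms from $\OO_F$.
\end{proof}

\begin{thebibliography}{HKRS24}

\bibitem[CDSS17]{CDSS17}
A.~C. Cojocaru, R.~Davis, A.~Silverberg and K.~E. Stange, \emph{Arithmetic properties of the Frobenius traces defined by a rational abelian variety}, with two appendices by J-P.~Serre, Int. Math. Res. Not. (2017); arXiv:1504.00902.

\bibitem[CJS20]{CJS20}
H.~Chen, N.~Jones and V.~Serban, \emph{The Lang--Trotter conjecture for products of non-CM elliptic curves}, arXiv:2006.11269.

\bibitem[CM20]{CM20}
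A.~Cadoret and B.~Moonen, \emph{Integral and adelic aspects of the Mumford--Tate conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020), 869--890.

\bibitem[Dic35]{Dic35}
L.~E. Dickson, \emph{Cyclotomy, higher congruences, and Waring's problem}, Amer. J. Math. \textbf{57} (1935), 391--424.

\bibitem[Elk87]{Elk87}
N.~D. Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\Q$}, Invent. Math. \textbf{89} (1987), 561--567.

\bibitem[Fri78]{Fri78}
M.~Fried, \emph{Galois groups and complex multiplication}, Trans. Amer. Math. Soc. \textbf{235} (1978), 141--163.

\bibitem[GMS03]{GMS03}
R.~M. Guralnick, P.~M\"uller and J.~Saxl, \emph{The rational function analogue of a question of Schur and exceptionality of permutation representations}, Mem. Amer. Math. Soc. \textbf{162} (2003), no.~773.

\bibitem[HKRS24]{HKRS24}
S.~Haag, C.~Kertzer, J.~Rickards and K.~E. Stange, \emph{The local-global conjecture for Apollonian circle packings is false}, Ann. of Math. \textbf{200} (2024), 749--770.

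\bibitem[JV21]{JV21}
N.~Jones and K.~Vissuet, \emph{Elliptic curves with missing Frobenius traces}, arXiv:2108.08727.

\bibitem[Kat09]{Kat09}
N.~M. Katz, \emph{Lang--Trotter revisited}, Bull. Amer. Math. Soc. \textbf{46} (2009), 413--457.

\bibitem[LP95]{LP95}
M.~Larsen and R.~Pink, \emph{Abelian varieties, $\ell$-adic representations, and $\ell$-independence}, Math. Ann. \textbf{302} (1995), 561--579.

\bibitem[LT76]{LT76}
S.~Lang and H.~Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

\bibitem[Mum69]{Mum69}
D.~Mumford, \emph{A note of Shimura's paper ``Discontinuous groups and abelian varieties''}, Math. Ann. \textbf{181} (1969), 345--351.

\bibitem[Noo95]{Noo95}
R.~Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. \textbf{97} (1995), 161--171.

\bibitem[Ser13]{Ser13}
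J-P.~Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013), 541--554.

\bibitem[Set80]{Set80}
B.~Setzer, \emph{The determination of all imaginary, quartic, abelian number fields with class number $1$}, Math. Comp. \textbf{35} (1980), 1383--1386.

\bibitem[Sha74]{Sha74}
D.~Shanks, \emph{The simplest cubic fields}, Math. Comp. \textbf{28} (1974), 1137--1152.

\bibitem[Shi98]{Shi98}
G.~Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton Univ. Press, 1998.

\bibitem[ST68]{ST68}
J-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[vW99a]{vW99a}
P.~van Wamelen, \emph{Examples of genus two CM curves defined over the rationals}, Math. Comp. \textbf{68} (1999), 307--320.

\bibitem[vW99b]{vW99b}
P.~van Wamelen, \emph{Proving that a genus $2$ curve has complex multiplication}, Math. Comp. \textbf{68} (1999), 1663--1677.

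\bibitem[Win02]{Win02}
J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\end{thebibliography}

\end{document}
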